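\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ord{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Quadratic norms and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norms from imaginary quadratic fields are used to give a short proof of a
theorem of Eisentr\"ager and Everest: the primes can be split into two
recursive sets so that inverting either set yields a ring for which
Hilbert's Tenth Problem is undecidable. The halting problem is coded
directly, by explicit quartic equations. Neither elliptic curves nor the
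undecidability of Hilbert's Tenth Problem for the integers are needed.
\end{abstract}
\maketitle

\section{Hilbert's Tenth Problem}

Hilbert's Tenth Problem for a ring $R\subseteq\mathbb Q$ asks for an
algorithm which takes a polynomial in any number of variables, with integer
coefficients, and determines whether it has a zero over~$R$. The problem is
{\it undecidable} when no such algorithm exists. That this is so for
$R=\mathbb Z$ is the DPRM Theorem, due to Davis, Putnam,
Robinson~\cite{dpr} and Matijasevi\v{c}~\cite{ym}.

Let $\mathbb P$ be the set of primes. Every subring of $\mathbb Q$ has the
form
$$\mathbb Z_S=\mathbb Z[1/p:p\in S]$$
for some $S\subseteq\mathbb P$. Poonen~\cite{poonen} proved undecidability
for certain rings $\mathbb Z_S$ with $S$ of density~$1$. Eisentr\"ager and
Everest~\cite{ee} then showed that it can hold for a set of primes and its
complement at once.

\begin{definition}
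Sets $S,T\subseteq\mathbb P$ are {\it exactly complementary} if each prime
belongs to just one of them. A set is {\it recursive} if membership in it
can be tested by an algorithm.
\end{definition}

\begin{theorem}[Eisentr\"ager and Everest \cite{ee}]\label{main}
For some pair $S,T$ of exactly complementary recursive sets of primes,
Hilbert's Tenth Problem is undecidable for $\mathbb Z_S$ and also for
$\mathbb Z_T$.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{main} by classical means.
The proof assumes only quadratic reciprocity, the basic ideal theory of
quadratic fields, Dirichlet's theorem on primes in arithmetic progressions,
and the unsolvability of the halting problem.

The idea is to cut $\mathbb P$ into infinitely many disjoint infinite
classes, and to write down equations which detect whether some prime of a
given class has been inverted. Each Turing machine is allotted two classes,
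one for each ring. A prime $p$ in such a class is inverted in the
corresponding ring precisely when the machine halts within $p$ steps. As the
classes are disjoint, these instructions never conflict.

\subsection{Background Results}
The proof in \cite{ee} follows \cite{poonen} in building a diophantine model
of $\mathbb N$ on an elliptic curve of rank one. It relies on Siegel's
Theorem, primitive divisors, descent via an isogeny, Vinogradov's
equidistribution theorem and the DPRM Theorem. Perlega~\cite{perlega}
prescribed the densities of the two sets. Eisentr\"ager, Everest and
Shlapentokh~\cite{ees} treated any finite number of sets, over number fields
possessing an elliptic curve of rank one, and shortened the argument on
primitive divisors.

In 2026, OpenAI~\cite{openai} announced undecidability for $\mathbb Q$
itself, and Bhargava and Burungale~\cite{bb} gave a diophantine definition
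of $\mathbb Z$ in $\mathbb Q$. With the DPRM Theorem, either result gives
Theorem~\ref{main} for $S=\emptyset$ and $T=\mathbb P$. These results are far
stronger than Theorem~\ref{main}, and far deeper. For instance, \cite{bb}
uses the Green--Tao Theorem, a rank criterion for congruent number curves,
and bounds for Faltings heights. None of this work is used here. On the other
hand, the present method yields no diophantine model of $\mathbb N$, which
the proof in \cite{ee} provides in addition to the theorem.

The closest earlier work in method is that of Kramer and Miller~\cite{km} and
Miller~\cite{miller}. The idea of coding an undecidable set into the choice
of inverted primes, and reading it back with quadratic norm equations, is
taken from them. In particular, Miller~\cite[Section 4]{miller} obtains a
single recursive set $S$ with undecidability for $\mathbb Z_S$, by a priority
argument and without the DPRM Theorem. Sorting primes by their behaviour in
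successive quadratic fields, and solving norm equations with principal powers
of prime ideals, both appear in \cite[Section 4]{km}.

Those papers use the equations $x^2+qy^2=1$, $y\neq0$, which become soluble
as soon as an odd prime split in $\mathbb Q(\sqrt{-q})$ is inverted. Any two
quadratic fields have infinitely many split primes in common. Hence one such
equation cannot be kept insoluble in $\mathbb Z_S$ while another is kept
insoluble in the complementary ring. The new step is
Proposition~\ref{detect}, which supplies equations sensitive to
{\it disjoint} sets of primes. It uses a congruence to force an inert prime
to occur to an odd power, a device also found in Koenigsmann's
work~\cite{koenigsmann}.

\section{Quadratic Fields}

Throughout, $p$ denotes any prime, while {\it the letters $q$ and $\ell$
always denote primes congruent to $3$ modulo $4$}. Thus the Legendre symbol
satisfies $\leg{-1}{q}=-1$, and quadratic reciprocity reads
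\begin{equation}\label{qr}
\leg{p}{q}=\leg{-q}{p}\quad\mbox{for odd }p.
\end{equation}
The field $K_q=\mathbb Q(\sqrt{-q})$ has ring of integers
$\mathbb Z[\omega]$, where $\omega=(1+\sqrt{-q})/2$. Write $h_q$ for the order
of its ideal class group. The norm of $x+y\omega$ is the positive definite
form
$$N_q(x,y)=x^2+xy+\frac{q+1}{4}\,y^2 ,$$
which has integer coefficients. A prime $p$, possibly $2$, is split, ramified
or inert in $K_q$ according as $\leg{p}{q}$ is $1$, $0$ or $-1$. These facts
can be found in \cite[\S\S1 and 5]{cox}. Dirichlet's Theorem
\cite[Chapter VI]{serre} states that if $a$ is coprime to $m\geq1$, then
infinitely many primes are congruent to $a$ modulo~$m$.

\begin{definition}\label{nu}
For a prime $p$, let $\nu(p)$ be the least $q$ with $\leg{p}{q}=-1$.
\end{definition}

The fibres of $\nu$ are the classes mentioned in the introduction.

\begin{lemma}\label{fibres}
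The function $\nu$ is defined on all of $\mathbb P$ and is computable. It
takes every value $\ell$ infinitely often.
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{fibres}]
We have $\nu(2)=3$. If $p$ is odd, Dirichlet's Theorem gives a prime
$q\equiv3\pmod 4$ with $-q$ a non-residue modulo $p$, and then
$\leg{p}{q}=-1$ by (\ref{qr}). So $\nu(p)$ exists and can be found by
searching. Dirichlet's Theorem also gives infinitely many primes $p$ with
$p\equiv-1\pmod\ell$ and $p\equiv1\pmod q$ for all $q<\ell$. Each of them has
$\nu(p)=\ell$.
\end{proof}

\subsection{Detecting an Inverted Prime}
For $\ell>3$, consider the following system in the unknowns $u,v,w$ and
$x_q,y_q$ for $q<\ell$:
\begin{equation}\tag{$E_\ell$}
uv=1,\qquad u+1=\ell w,\qquad u=N_q(x_q,y_q)\ \mbox{ for all }q<\ell.
\end{equation}

\begin{proposition}\label{detect}
Let $\ell>3$ and let $W$ be a set of primes with $\ell\notin W$. Then
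$E_\ell$ has a solution in $\mathbb Z_W$ if and only if $W$ contains a prime
$p$ with $\nu(p)=\ell$.
\end{proposition}

\begin{example}
We have $\nu(43)=11$. The system $E_{11}$ is solved in $\mathbb Z[1/43]$ with
$u=43$, because $43+1=11\cdot4$ and $43=N_3(6,1)=N_7(5,2)$.
\end{example}

Three classical facts are needed. The last is a case of Gauss's genus theory
\cite[Proposition 3.11]{cox}. Proofs are included for completeness.

\begin{lemma}\label{norms}
\leavevmode
\begin{enumerate}
\item[(a)] If $\leg{p}{q}=-1$, then the norm of every element of $K_q^*$ has
even order at~$p$.
\item[(b)] If $\leg{p}{q}\neq-1$, then $p^{h_q}$ is the norm of an integer
of~$K_q$.
\item[(c)] The class number $h_q$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof of Lemma \ref{norms}]
(a) The ideal $\mathfrak p=(p)$ is prime and is fixed by conjugation, so
$\ord_p(\alpha\bar\alpha)=2\ord_{\mathfrak p}(\alpha)$.

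(b) There is an ideal $\mathfrak p$ of norm $p$. Take a generator of
$\mathfrak p^{h_q}$.

(c) Let $\mathfrak a$ be a non-zero integral ideal, of norm $n$, with
$\mathfrak a^2=(\alpha)$. It suffices to show that $\mathfrak a$ is principal.
Choose the sign of $\alpha$ so that $\beta=\alpha+n\neq0$. Since
$\alpha\bar\alpha=n^2$, we have $\beta^2=m\alpha$ with
$m=\alpha+\bar\alpha+2n\in\mathbb Z$. Thus $(m)=(\beta\mathfrak a^{-1})^2$.
Only $q$ ramifies, so $m$ has even order at every other prime, and $|m|$ is
$r^2$ or $qr^2$ for an integer $r$. Hence $\beta\mathfrak a^{-1}$ is $(r)$ or
$(r\sqrt{-q})$, and $\mathfrak a$ is principal.
\end{proof}

\begin{proof}[\sc Proof of Proposition \ref{detect}]
Suppose $E_\ell$ has a solution in $\mathbb Z_W$. Then $u$ is a unit of
$\mathbb Z_W$, and it is positive because $u=N_3(x_3,y_3)$. Hence $u$ is a
finite product $\prod p^{a_p}$ with $p\in W$ and $a_p\in\mathbb Z$. Since
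$\ell\notin W$, the equation $u+1=\ell w$ can be reduced modulo $\ell$, and
this gives
$$\prod_{p}\leg{p}{\ell}^{a_p}=\leg{-1}{\ell}=-1.$$
So some $p\in W$ has $a_p$ odd and $\leg{p}{\ell}=-1$. For each $q<\ell$, the
number $u$ is a norm from $K_q$ with odd order at $p$, so
$\leg{p}{q}\neq-1$ by Lemma~\ref{norms}(a). Therefore $\nu(p)=\ell$.

Conversely, suppose $p\in W$ and $\nu(p)=\ell$. Put
$$u=p^k,\qquad\mbox{where}\quad k=\frac{\ell-1}{2}\prod_{q<\ell}h_q .$$
Then $v=1/u$ lies in $\mathbb Z_W$. Euler's criterion gives
$p^{(\ell-1)/2}\equiv-1\pmod\ell$, and the $h_q$ are odd by
Lemma~\ref{norms}(c), so $w=(u+1)/\ell$ is an integer. Finally, for each
$q<\ell$, the number $u$ is a power of $p^{h_q}$. By Lemma~\ref{norms}(b), it
equals $N_q(x_q,y_q)$ for some $x_q,y_q\in\mathbb Z$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M_1,M_2,\dots$ be a standard enumeration of the Turing machines, each
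started on a blank tape. The unsolvability of the halting problem
\cite[Chapter 1]{rogers} says that no algorithm decides, given $e$, whether
$M_e$ halts.

By Dirichlet's Theorem, infinitely many primes are congruent to $11$ modulo
$12$. Call them {\it labels}, and list them as
$$s_1<t_1<s_2<t_2<\cdots.$$
Every label exceeds $3$ and is congruent to $3$ modulo $4$, so it can serve as
$\ell$ in Proposition~\ref{detect}. Every label is also congruent to $2$
modulo $3$, so
\begin{equation}\label{labels}
\nu(s_e)=\nu(t_e)=3\quad\mbox{for all }e.
\end{equation}

\subsection{Definition of $S$}
Let $S$ consist of the primes $p$ for which, for some~$e$, one of the
following holds:
\begin{enumerate}
\item[(i)] $p=t_e$;
\item[(ii)] $\nu(p)=s_e$ and $M_e$ halts within $p$ steps;
\item[(iii)] $\nu(p)=t_e$ and $M_e$ does not halt within $p$ steps.
\end{enumerate}
By (\ref{labels}), we have $s_e\notin S$, and a prime $p$ with $\nu(p)=s_e$
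lies in $S$ exactly when $M_e$ halts within $p$ steps. There are arbitrarily
large primes with $\nu(p)=s_e$, by Lemma~\ref{fibres}. So $S$ contains one of
them if and only if $M_e$ halts, and Proposition~\ref{detect} gives
\begin{equation}\label{forS}
M_e\mbox{ halts}\iff E_{s_e}\mbox{ has a solution in }\mathbb Z_S.
\end{equation}

\subsection{Definition of $T$}
Let $T=\mathbb P-S$, so that $S$ and $T$ are exactly complementary. By (i), we
have $t_e\notin T$. By (\ref{labels}) and (iii), a prime $p$ with
$\nu(p)=t_e$ lies in $T$ exactly when $M_e$ halts within $p$ steps.
Lemma~\ref{fibres} and Proposition~\ref{detect} now give
\begin{equation}\label{forT}
M_e\mbox{ halts}\iff E_{t_e}\mbox{ has a solution in }\mathbb Z_T.
\end{equation}

\subsection{Undecidability}
Over any subring of $\mathbb Q$, the system $E_\ell$ is equivalent to the
single equation
$$(uv-1)^2+(u+1-\ell w)^2+\sum_{q<\ell}\bigl(u-N_q(x_q,y_q)\bigr)^2=0.$$
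This has integer coefficients, and for $\ell=s_e$ or $\ell=t_e$ it can be
computed from~$e$. By (\ref{forS}) and (\ref{forT}), an algorithm for
Hilbert's Tenth Problem over either $\mathbb Z_S$ or $\mathbb Z_T$ would solve
the halting problem. So neither algorithm exists.

\subsection{Recursive Sets}
Given a prime $p$, compute $\nu(p)$ by Lemma~\ref{fibres}, and list the labels
up to $\max\{p,\nu(p)\}$. This settles (i), and shows whether $\nu(p)$ is some
$s_e$ or $t_e$. If it is, then running $M_e$ for $p$ steps settles (ii) and
(iii). If it is not, both fail. Hence $S$ and $T$ are recursive, and
Theorem~\ref{main} is proved.\qed

\begin{remark}
The argument works for any number of sets, even infinitely many. Let $I$ be
$\mathbb Z/n\mathbb Z$ with $n\geq2$, or $\mathbb Z$. Index the labels
computably, without repetition, as $\ell_{e,i}$ with $e\geq1$ and $i\in I$.
Put $\ell_{e,i}$ into $S_{i+1}$. Put a prime $p$ with $\nu(p)=\ell_{e,i}$ into
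$S_i$ if $M_e$ halts within $p$ steps, and into $S_{i+1}$ otherwise. Put all
remaining primes into $S_0$. The sets $S_i$ are recursive and partition
$\mathbb P$. As above, $M_e$ halts if and only if $E_{\ell_{e,i}}$ has a
solution in $\mathbb Z_{S_i}$.
\end{remark}

\end{document}
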